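\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dd}{\operatorname{diag}}
\newcommand{\vv}{\operatorname{vert}}
\newcommand{\ff}{\operatorname{fact}}
\newcommand{\dg}{\operatorname{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\SW}{SW}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
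\numberwithin{equation}{section}

\title{A short probabilistic proof of the volume formula for the Monge polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erickson and Jones expressed the volume of the Monge polytope $\M_{pq}$ as a sum over
Z-avoiding Delannoy paths, by way of a Stanley decomposition and a family of shellable
complexes. We show that their formula is an instance of the law of total probability.
Take a matrix of independent exponential variables, and subtract its column minima and
then its row minima. The result can be Monge only if its zeros form a Z-avoiding Delannoy
path, and each term of the formula is the probability of one such path times the
conditional probability of the Monge property. We also give a direct proof of their
formula for the Ehrhart series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

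\section{Introduction}

\subsection*{The Monge polytope}

Fix positive integers $p$ and $q$. A real $p\times q$ matrix $M$ is called \emph{Monge} if
\begin{equation}\label{eq:monge}
  M_{iJ}+M_{Ij}-M_{ij}-M_{IJ}\ \geq\ 0 \qquad\text{whenever $i<I$ and $j<J$.}
\end{equation}
These are the cost matrices for which the northwest corner rule solves every
transportation problem~\cite{Hoffman}; the survey~\cite{BKR} describes many other uses.
Write $|M|$ for the sum of the entries of $M$. The nonnegative matrices with $|M|=1$ form
a simplex, and the Monge matrices among them form the \emph{Monge polytope} $\M_{pq}$. Its
\emph{normalized volume} $\Vol(\M_{pq})$ is the fraction of the simplex that it occupies.

Rudolf and Woeginger~\cite{RW} found the extreme rays of the cone over $\M_{pq}$. Erickson
and Kretschmann~\cite{EK} computed the volume for matrices with two rows, and posed the
general case as a problem. Erickson and Jones~\cite{EJ} solved that problem, and also
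determined the Ehrhart series
\[
  \Ehr(\M_{pq};z)=\sum_{M\in\N^{p\times q}\text{ Monge}} z^{|M|},
  \qquad \N=\{0,1,2,\dots\}.
\]
This paper gives short, self-contained proofs of both of their formulas.

\subsection*{Main result: the volume formula}

The formula is a sum over \emph{Delannoy paths}, which run from the northwest corner of
the matrix to its southeast corner by steps $\downarrow$, $\rightarrow$ and $\searrow$.
Such a path is \emph{Z-avoiding} if it has no consecutive steps
$\rightarrow\downarrow\cdots\downarrow\rightarrow$ (with at least one $\downarrow$).

\begin{maintheorem}[{\cite[Theorem~1]{EJ}}; see Theorem~\ref{thm:volume}]\label{main:volume}
For all $p,q\geq1$,
\[
  \Vol(\M_{pq})=\frac{1}{p^q\,q^{p-1}}\sum_{D}q^{\dd(D)}\,\frac{\vv(D)}{\ff(D)},
\]
where $D$ runs over the Z-avoiding Delannoy paths from $(1,1)$ to $(p,q)$. Here $\dd(D)$
counts the diagonal steps of $D$, the number $\vv(D)$ is the product of the sizes of its
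vertical components, and $\ff(D)=\al!\,\al'!\,\be!\,\be'!$ for the partitions $\al$ and
$\be$ on its two sides (Definition~\ref{def:paths}).
\end{maintheorem}

For example, when $p=2$ and $q=3$ the paths are $\downarrow\rightarrow\rightarrow$,
$\rightarrow\rightarrow\downarrow$, $\searrow\rightarrow$ and $\rightarrow\searrow$. Each
has $\vv(D)=1$ and $\ff(D)=2$, so the volume is
$\frac1{24}\cdot\frac{1+1+3+3}{2}=\frac16$.

\subsection*{Main technique: conditioning on the zeros}

The volume is the probability that a matrix $X$ of independent exponential variables is
Monge. Subtract the minimum from each column of $X$, and then from each row. This does not
affect~\eqref{eq:monge}, and it creates a random set $W$ of zeros. The other entries are
still independent and exponential, because the exponential distribution is memoryless. We
show that if $X$ is Monge then $W$ is almost surely a Z-avoiding Delannoy path, and that
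for each such path $D$,
\[
  \Prob(W=D)=\frac{q^{\dd(D)}\vv(D)}{p^q\,q^{p-1}},
  \qquad
  \Prob(X\text{ is Monge}\mid W=D)=\frac1{\ff(D)}.
\]
Multiplying and summing over $D$ gives Theorem~\ref{main:volume}.

The proof in~\cite{EJ} first decomposes the semigroup of all nonnegative integer Monge
matrices, using a shelling of one simplicial complex for each osculating pair of
partitions. It then identifies the pieces of top dimension, and obtains the volume as the
multiplicity of the semigroup ring. Much of that work accounts for ties between minima and
for additional zeros. For $X$ these events have probability zero, so none of that
machinery is needed here.

Ties do matter for the Ehrhart series. In Section~\ref{sec:ehrhart}, which is not used for
the volume, we handle them by a greedy rule and recover the second theorem of~\cite{EJ}.

\begin{maintheorem}[{\cite[Theorem~2]{EJ}}; see Theorem~\ref{thm:ehrhart}]\label{main:ehrhart}
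In the notation of Definition~\ref{def:osc},
\begin{equation}\label{eq:ehrhart}
  \Ehr(\M_{pq};z)=\frac1{(1-z^p)^q}\sum_{(\al,\be)\in\Osc_{pq}}
  \frac{z^{\dg(\al,\be)}}{\prod_{(i,j)\in\al}(1-z^{ij})\prod_{(i,j)\in\be}(1-z^{ij})}
  \sum_{F\in\F(\al,\be)}\frac{z^{q|\res(F)|}}{(1-z^q)^{|F|}}.
\end{equation}
\end{maintheorem}

Several of our ingredients come from earlier work. Subtracting row and column minima is
the first step of the Hungarian method~\cite{Kuhn}. Erickson and Jones apply it to Monge
matrices, and then expand the remainder in corner rectangles by taking second
differences~\cite[Definition~4.4]{EJ}. We follow them in both steps; the rectangles
themselves go back to~\cite{RW}. Combining matrix reduction with memorylessness is a
standard device in the random assignment problem~\cite{Lazarus,LW}, where one also
integrates exponential densities over simplicial cones~\cite[\S2.1]{BCR}. What we add is
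the observation that this device yields Theorem~\ref{main:volume} term by term. We assume
no result from these papers.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{point} is a matrix position
$(i,j)\in[p]\times[q]$, with row $1$ to the north and column $1$ to the west. Points are
partially ordered coordinatewise. An \emph{exponential} variable always has density
$e^{-t}$ on $[0,\infty)$.

Let $X$ be a $p\times q$ matrix of independent exponential variables. Its density
$e^{-|X|}$ is constant on each dilate of the simplex, so $X/|X|$ is uniform on the simplex.
Since~\eqref{eq:monge} is invariant under positive scaling,
\begin{equation}\label{eq:prob}
  \Vol(\M_{pq})=\Prob(X\text{ is Monge}).
\end{equation}
We use memorylessness in the following familiar form.

\begin{lemma}\label{lem:memory}
Let $E_1,\dots,E_n$ be independent exponential variables. The index $k$ of the smallest is
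almost surely unique, and is uniform on $[n]$. Given $k$, the differences $E_i-E_k$ for
$i\neq k$ are independent exponential variables.
\end{lemma}

\begin{proof}
On the region where $E_k$ is smallest, substitute $E_k=t$ and $E_i=t+y_i$ for $i\neq k$.
The Jacobian is $1$, and the density becomes $e^{-nt}\prod_{i\neq k}e^{-y_i}$ on
$t,y_i\geq0$. Integrating out $t$ leaves $\frac1n\prod_{i\neq k}e^{-y_i}$.
\end{proof}

\section{Delannoy paths and their rectangles}\label{sec:rectangles}

In this section we describe the nonnegative Monge matrices that vanish on a given path.

\begin{dfn}\label{def:paths}
A \emph{Delannoy path} $D$ is the set of points visited by a walk from $(1,1)$ to $(p,q)$
with steps $\downarrow\,=(1,0)$, $\rightarrow\,=(0,1)$ and $\searrow\,=(1,1)$.
Equivalently, it is a chain of points that meets every row and every column.
\begin{enumerate}
\item Let $\dd(D)$ be the number of steps $\searrow$, so that $|D|=p+q-1-\dd(D)$.
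\item Cutting the steps $\searrow$ breaks $D$ into \emph{components}, no two of which
share a row or a column. A component is \emph{vertical} if it lies in one column. Let
$\vv(D)$ be the product of the cardinalities of the vertical components.
\item A point outside $D$ is \emph{above} $D$ if it lies east of the points of $D$ in its
row, and \emph{below} $D$ otherwise. Let $\al_i$ count the points above $D$ in row $i$,
and let $\be_i$ count the points below $D$ in row $p+1-i$. Put
$\ff(D)=\al!\,\al'!\,\be!\,\be'!$, where $\al!=\prod_i\al_i!$ and $\al'$ is the conjugate
partition.
\item For $x=(i,j)\notin D$, let $Q_x$ be the $0$--$1$ indicator matrix of the rectangle
\[
  \{1,\dots,i\}\times\{j,\dots,q\}\ \text{ if $x$ is above $D$},\qquad
  \{i,\dots,p\}\times\{1,\dots,j\}\ \text{ if $x$ is below $D$}.
\]
\end{enumerate}
\end{dfn}

Since $D$ moves only south and east, the rectangle of $x$ lies entirely on the same side
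of $D$ as $x$. The rectangles above $D$ have dimensions $i\times j$ with $j\leq\al_i$,
each occurring once, and $\prod_i\prod_{j\leq\al_i}ij=\al'!\,\al!$. The same holds below
$D$, so
\begin{equation}\label{eq:fact}
  \ff(D)=\prod_{x\notin D}|Q_x|.
\end{equation}

\begin{lemma}\label{lem:rect}
Let $D$ be a Delannoy path. Every matrix $N$ that vanishes on $D$ can be written uniquely
as $N=\sum_{x\notin D}\lambda_xQ_x$, and the map
$(\lambda_x)_{x\notin D}\mapsto(N_x)_{x\notin D}$ is unitriangular with integer entries.
Moreover, $N$ is nonnegative and Monge if and only if every $\lambda_x\geq0$.
\end{lemma}

\begin{proof}
The matrix $Q_x$ has a $1$ at $x$, and its other $1$'s are at points $y\notin D$ with
$|Q_y|<|Q_x|$. Ordering the points by $|Q_x|$ proves the first assertion.

For a matrix with entries $f_ig_j$, the left side of~\eqref{eq:monge} equals
$(f_i-f_I)(g_J-g_j)$. Hence each $Q_x$ is Monge, which proves the ``if'' direction. For a
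contiguous $2\times2$ block $S$, write $\delta_S$ for the left side of~\eqref{eq:monge}
on $S$. The same factorization shows that $\delta_S(Q_x)$ is $1$ for a single block
$S=S_x$, and $0$ for all others. The block $S_x$ has $x$ as its northeast corner if $x$ is
above $D$, and as its southwest corner if $x$ is below $D$.

Now let $N$ be nonnegative and Monge, and fix $x\notin D$. If no other point has the block
$S_x$, then $\lambda_x=\delta_{S_x}(N)\geq0$. Otherwise $S_x=\{i,i+1\}\times\{j,j+1\}$ has
$(i,j+1)$ above $D$ and $(i+1,j)$ below $D$, which forces $D$ to step from $(i,j)$ to
$(i+1,j+1)$. If the rectangle of a point $y\neq x$ contained $x$, it would also contain
one of these two points of $D$, which is impossible. Therefore $\lambda_x=N_x\geq0$.
\end{proof}

\section{The volume as a probability}\label{sec:volume}

\begin{theorem}[Restatement of Theorem~\ref{main:volume}]\label{thm:volume}
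With $D$ running over the Z-avoiding Delannoy paths,
\[
  \Vol(\M_{pq})=\frac{1}{p^q\,q^{p-1}}\sum_{D}q^{\dd(D)}\,\frac{\vv(D)}{\ff(D)}.
\]
\end{theorem}

We describe the reduction and illustrate one term of the sum. The theorem then follows
from two lemmas.

\begin{construction}\label{con:reduce}
Let $X$ be as in Section~\ref{sec:prelim}. Subtract from each column its minimum, and
\emph{mark} the rows that now contain a zero. Then subtract from each unmarked row its
minimum. Let $Y$ be the resulting nonnegative matrix, $W$ its set of zeros, and $R$ the
set of marked rows. Adding a constant to a row or column does not change the left side
of~\eqref{eq:monge}, so $Y$ is Monge if and only if $X$ is.

Almost surely each minimum is attained only once, and then:
\begin{itemize}
\item[(a)] every column has exactly one point of $W$ in a marked row;
\item[(b)] every row meets $W$, and every unmarked row meets it exactly once.
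\end{itemize}
In general, we call $R\subseteq[p]$ a \emph{marking} of a set of points $W$ if (a) and (b)
hold.
\end{construction}

\begin{example}
With the minima shown in bold, the two steps might be
\[
X=\begin{bmatrix}\mathbf3&3&6&10\\5&4&6&9\\4&\mathbf1&\mathbf2&\mathbf4\\8&4&4&5\end{bmatrix}
\ \leadsto\
\begin{bmatrix}0&2&4&6\\\mathbf2&3&4&5\\1&0&0&0\\5&3&2&\mathbf1\end{bmatrix}
\ \leadsto\
Y=\begin{bmatrix}0&2&4&6\\0&1&2&3\\1&0&0&0\\4&2&1&0\end{bmatrix}.
\]
Here $R=\{1,3\}$, and $W$ is the path
$D=\,\downarrow\searrow\rightarrow\rightarrow\downarrow$. Its only other marking is
$\{2,3\}$, in agreement with $\vv(D)=2$. Each marking prescribes the positions of six
minima, and so has probability $4^{-6}$. The rectangles have areas $3,2,1,6,4,2$ above $D$
and $2,1,2,3$ below it, with product $\ff(D)=3456$. This path contributes
$2\cdot4^{-6}/3456$ to the volume.
\end{example}

\begin{lemma}\label{lem:law}
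Let $R_0$ be a marking of $W_0$. Then
\[
  \Prob\big((W,R)=(W_0,R_0)\big)=p^{-q}\,q^{\,q-|W_0|},
\]
and given this event, the entries of $Y$ outside $W_0$ are independent exponential
variables.
\end{lemma}

\begin{proof}
By (a) and (b), the event says exactly that the $q$ column minima occur at the points of
$W_0$ in the rows of $R_0$, and that the minima of the remaining $|W_0|-q$ rows then occur
at the remaining points of $W_0$. Apply Lemma~\ref{lem:memory} to each column. The first
condition has probability $p^{-q}$, and given it, the other entries after the first step
are independent and exponential. In particular, each unmarked row consists of $q$ such
entries. Applying Lemma~\ref{lem:memory} to these rows gives a factor $1/q$ for each, and
again leaves the nonzero entries independent and exponential.
\end{proof}

\begin{lemma}\label{lem:marking}\
\begin{enumerate}
\item If the zero set $W$ of a nonnegative Monge matrix has a marking, then $W$ is a
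Delannoy path.
\item A Delannoy path $D$ has $\vv(D)$ markings if it is Z-avoiding, and none otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a row \emph{long} if it contains at least two points of the set in question. By (b),
every long row is marked.

(1) Suppose $W$ contains incomparable points $(i,J)$ and $(I,j)$, with $i<I$ and $j<J$.
Nonnegativity and~\eqref{eq:monge} force $(i,j),(I,J)\in W$. Then rows $i$ and $I$ are
long, hence marked, and column $j$ violates (a). So $W$ is a chain, and by (a) and (b) it
meets every row and column.

(2) The points of $D$ in a column form a vertical run, whose interior points are alone in
their rows. Two points of the run lie in long rows exactly when the run has at least two
points and is both entered and left by a step $\rightarrow$, that is, when it forms a Z.
So by (a), a path containing a Z has no marking.

Suppose $D$ is Z-avoiding. Its components share no rows or columns, so they are marked
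independently. In a nonvertical component, each column contains an end of a step
$\rightarrow$, and thus has exactly one point in a long row. Marking the long rows
therefore satisfies (a), and no further row of the component can be marked. A vertical
component $V$ has no long rows, and (a) asks us to mark exactly one of its $|V|$ rows. The
total number of markings is $\vv(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By~\eqref{eq:prob} we must compute $\Prob(Y\text{ is Monge})$, and we condition on $W$. By
Lemma~\ref{lem:marking}, only the events $W=D$ with $D$ a Z-avoiding Delannoy path
contribute. Such a path has $\vv(D)$ markings and $p+q-1-\dd(D)$ points, so
Lemma~\ref{lem:law} gives
\[
  \Prob(W=D)=\vv(D)\,p^{-q}\,q^{\dd(D)+1-p}.
\]
Given $W=D$, the matrix $Y$ has density $e^{-|Y|}$ on the nonnegative matrices that vanish
on $D$, again by Lemma~\ref{lem:law}. The substitution $Y=\sum_{x\notin D}\lambda_xQ_x$ of
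Lemma~\ref{lem:rect} has Jacobian $1$, so by~\eqref{eq:fact},
\[
  \Prob(Y\text{ is Monge}\mid W=D)
  =\prod_{x\notin D}\int_0^\infty e^{-\lambda_x|Q_x|}\,d\lambda_x
  =\prod_{x\notin D}\frac1{|Q_x|}=\frac1{\ff(D)}.
\]
Multiplying the last two displays and summing over $D$ proves the theorem.
\end{proof}

\section{The Ehrhart series}\label{sec:ehrhart}

We first recall the notation of~\cite[Definition~3.1 and Construction~3.2]{EJ}.

\begin{dfn}\label{def:osc}
Identify a partition $\al$ with the set $\{(i,j):1\leq j\leq\al_i\}$. Its \emph{corners}
are its maximal points. Let $\al,\be\subseteq[p-1]\times[q-1]$ be partitions.
\begin{enumerate}
\item The \emph{frame} of $(\al,\be)$ is the union of
\[
  \NE(\al)=\{(i,q+1-j):(i,j)\in\al\}\quad\text{and}\quad
  \SW(\be)=\{(p+1-i,j):(i,j)\in\be\}.
\]
The pair is \emph{osculating} if these two sets, drawn as unions of unit squares, neither
overlap nor share an edge. Equivalently, the frame contains no full row or column. Let
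$\Osc_{pq}$ be the set of osculating pairs.
\item Let $\dg(\al,\be)$ be the sum of $ij$ over the corners $(i,j)$ of $\al$, plus the
same sum for $\be$.
\item For an osculating pair, the points of each column outside the frame occupy a
nonempty interval of rows. Let $[a_1,b_1],\dots,[a_\ell,b_\ell]$ be the distinct
inclusion-minimal intervals among these, ordered so that both endpoints increase. A
\emph{selection} is a sequence $r_1<r_2<\cdots$ obtained as follows. Put $i_1=1$ and choose
$r_1\in[a_1,b_1]$. Having chosen $r_t$, let $i_{t+1}$ be the least index with
$a_{i_{t+1}}>r_t$, stopping if there is none, and choose
$r_{t+1}\in[a_{i_{t+1}},b_{i_{t+1}}]$ with $r_{t+1}>b_{i_t}$.\footnote{The requirement
$r_t\geq a_{i_t}$ is not printed in Step~2 of~\cite[Construction~3.2]{EJ}, but the
examples there impose it.} Each selection gives sets
\[
  F=[p]\setminus\{r_1,r_2,\dots\},\qquad \res(F)=\bigcup_t\,(r_t,b_{i_t}]\subseteq F,
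\]
and $\F(\al,\be)$ denotes the collection of these sets $F$.
\end{enumerate}
\end{dfn}

\begin{theorem}[Restatement of Theorem~\ref{main:ehrhart}]\label{thm:ehrhart}
The Ehrhart series of $\M_{pq}$ is given by~\eqref{eq:ehrhart}.
\end{theorem}

\begin{proof}
Call a Monge matrix in $\N^{p\times q}$ \emph{reduced} if it has a zero in every row and
column. Subtracting column minima $d_j$ and then row minima $c_i$ writes each Monge matrix
$M\in\N^{p\times q}$ as
\[
  M_{ij}=N_{ij}+c_i+d_j,\qquad\text{so that}\qquad
  |M|=|N|+q\sum_ic_i+p\sum_jd_j.
\]
Here $N$ is reduced, $c\in\N^p$, $d\in\N^q$, and the matrix $(N_{ij}+c_i)$ has a zero in
every column. Conversely, any triple $(N,c,d)$ with these properties is recovered from its
sum by the same procedure. The vector $d$ is unconstrained, and contributes
$(1-z^p)^{-q}$. It remains to count $N$ and $c$.

\emph{The matrices $N$.} Let $W$ be the zero set of a reduced matrix $N$.
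By~\eqref{eq:monge}, $W$ is closed under coordinatewise minimum $\wedge$ and maximum $\vee$
(a standard property of submodular functions~\cite{Topkis}). It meets every row and column,
so it contains $(1,1)$ and $(p,q)$. Let $D$ be a maximal chain in $W$. If consecutive
points $x<y$ of $D$ skipped a row or column, then for a point $w\in W$ in that row or
column we could insert $(x\vee w)\wedge y$ between them. Hence $D$ is a Delannoy path, and
Lemma~\ref{lem:rect} gives $N=\sum\lambda_xQ_x$ with $\lambda_x\in\N$.

The rectangles with $\lambda_x>0$ cover a set $\NE(\al)$ above $D$ and a set $\SW(\be)$
below $D$. The pair $(\al,\be)$ is osculating because its frame misses $D$. This frame is
the support of $N$, so $N$ determines the pair. The coefficients vanish outside the frame,
and are positive at the images of the corners.

Conversely, take any osculating pair. Attach to each point of $\NE(\al)$ its northeast
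rectangle, and to each point of $\SW(\be)$ its southwest rectangle. Any $\N$-combination of
these that is positive at the images of the corners is a reduced matrix whose support is
the frame. Different combinations give different matrices, by the triangularity argument of
Lemma~\ref{lem:rect}. Thus the reduced matrices belonging to $(\al,\be)$ have generating
function
\[
  \frac{z^{\dg(\al,\be)}}{\prod_{(i,j)\in\al}(1-z^{ij})\prod_{(i,j)\in\be}(1-z^{ij})}.
\]

\emph{The vectors $c$.} For such an $N$, the condition on $c$ is that it have a zero in
each interval $[a_i,b_i]$. Given such a $c$, run the procedure of
Definition~\ref{def:osc}(3), always taking $r_t$ to be the last zero of $c$ in
$[a_{i_t},b_{i_t}]$. This produces a selection: we have $r_{t+1}>r_t$, and $c$ has no zero
in $(r_t,b_{i_t}]$, so $r_{t+1}>b_{i_t}$.

The vectors that produce a given selection are exactly those that vanish outside $F$ and
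are positive on $\res(F)$. Indeed, such a vector has a zero in every interval, because
$a_i\leq r_t\leq b_i$ when $t$ is the last index with $i_t\leq i$. Its last zero in
$[a_{i_t},b_{i_t}]$ is $r_t$, so the procedure returns the given selection. These vectors
contribute $z^{q|\res(F)|}/(1-z^q)^{|F|}$. Summing over $F$ and over $(\al,\be)$
gives~\eqref{eq:ehrhart}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} M.~W. Buck, C.~S. Chan and D.~P. Robbins, \emph{On the expected value of the
minimum assignment}, Random Structures Algorithms \textbf{21} (2002), 33--58;
arXiv:math/0004175.

\bibitem{BKR} R.~E. Burkard, B.~Klinz and R.~Rudolf, \emph{Perspectives of Monge properties
in optimization}, Discrete Appl. Math. \textbf{70} (1996), 95--161.

\bibitem{EJ} W.~Q. Erickson and N.~B. Jones, \emph{A lattice path model for the volume of
the Monge polytope}, arXiv:2609.09508 (2026).

\bibitem{EK} W.~Q. Erickson and J.~Kretschmann, \emph{The structure and normalized volume
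of Monge polytopes}, arXiv:2311.07522 (2023).

\bibitem{Hoffman} A.~J. Hoffman, \emph{On simple linear programming problems}, in
Convexity, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 317--327.

\bibitem{Kuhn} H.~W. Kuhn, \emph{The Hungarian method for the assignment problem}, Naval
Res. Logist. Quart. \textbf{2} (1955), 83--97.

\bibitem{Lazarus} A.~J. Lazarus, \emph{Certain expected values in the random assignment
problem}, Oper. Res. Lett. \textbf{14} (1993), 207--214.

\bibitem{LW} S.~Linusson and J.~W\"astlund, \emph{A proof of Parisi's conjecture on the
random assignment problem}, Probab. Theory Related Fields \textbf{128} (2004), 419--440.

\bibitem{RW} R.~Rudolf and G.~J. Woeginger, \emph{The cone of Monge matrices: extremal rays
and applications}, Z. Oper. Res. \textbf{42} (1995), 161--168.

\bibitem{Topkis} D.~M. Topkis, \emph{Minimizing a submodular function on a lattice}, Oper.
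Res. \textbf{26} (1978), 305--321.

\end{thebibliography}

\end{document}
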